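\documentclass[a4paper,UKenglish]{lipics-v2021}

\nolinenumbers
\title{Looking Up $k$-mers in Optimal Time and Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pattern matching}
\keywords{de Bruijn graph, $k$-mer dictionary, suffix tree, compact data structure}

\newcommand\Oh{\mathcal{O}}
\newcommand\Y{\mathcal{Y}}
\newcommand\stem{\mathop{\mathsf{stem}}}
\newcommand\rk{\mathop{\mathsf{rank}}}
\newcommand\id{\mathop{\mathsf{id}}}

\begin{document}

\maketitle

\begin{abstract}
A set of $n$ strings of length $k$ ($k$-mers) over an alphabet of size $\sigma$ can be encoded in $\Oh(N\log\sigma)$ bits, where $N = n + ck$ and $c$ is the number of connected components of its de Bruijn graph. Known compact representations of the graph take at least $k$ steps to confirm that a $k$-mer is present. Compressed suffix arrays, which apply to the $k$-mers of a text of length $N$, take $\Oh(\log_\sigma^{\epsilon} N)$ steps even if a $k$-mer fits in one machine word. We give a data structure of $\Oh(N\log\sigma)$ bits that decides membership exactly, and returns the lexicographic rank, in $\Oh(1 + k/\log_\sigma N)$ worst-case time, which is the time needed to read the query. It works for every set with $k \le \sqrt{N}$ and $\sigma \le N$. In particular, for a pattern length fixed in advance, the locus of a pattern in the suffix tree and the number of its occurrences can be found in optimal time and in space proportional to the bit length of the text.
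\end{abstract}

\section{Introduction}
\label{sec:intro}

Locating a pattern in the suffix tree is the basic operation of text indexing. A text of length $N$ over an alphabet of size $\sigma$ occupies $\Oh(N\log\sigma)$ bits, and a pattern of length $k$ can be read in $\Oh(1 + k/\log_\sigma N)$ time. Ideally, an index would meet both bounds at once. For a substring of the text given by its endpoints, Gawrychowski et al.~\cite{GLN} find the locus in constant time, and Belazzougui et al.~\cite{BKPR} do so after linear preprocessing. Both solutions use $\Oh(N\log N)$ bits, and the second paper asks what can be done in $\Oh(N\log\sigma)$ bits. For a pattern that is given explicitly and might not occur at all, the best time known in that space is $\Oh(k/\log_\sigma N + \log_\sigma^\epsilon N)$, due to Grossi and Vitter~\cite{GrossiVitter} (see also~\cite{KK23}). The additive term dominates when the pattern fills only a few machine words.

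Patterns of this size, with a length $k$ chosen in advance, are the $k$-mers of sequence analysis, and storing a set of them is a heavily studied problem~\cite{ChikhiHolubMedvedev}. The sets that arise there are compressible because their elements overlap. The \emph{de Bruijn graph} of a set $K$ of $k$-mers has vertex set $K$, and two $k$-mers are adjacent if the last $k-1$ letters of one are the first $k-1$ letters of the other. We regard the graph as undirected. Our result is that the ideal time and space can be attained together.

\begin{theorem}
\label{thm:main}
Let $K \subseteq [0..\sigma{-}1]^k$ be a set of $n$ $k$-mers whose de Bruijn graph has $c$ connected components. Let $N \ge n + ck$ satisfy $2 \le \sigma \le N$ and $k \le \sqrt{N}$. On the word-RAM with $\Theta(\log N)$-bit words, there is a data structure of $\Oh(N\log\sigma)$ bits that answers the following queries on packed $k$-mers in $\Oh(1 + k/\log_\sigma N)$ worst-case time:
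\begin{enumerate}
\item given any $k$-mer $P$, decide whether $P \in K$;
\item given $P \in K$, return $\rk(P)$, the number of lexicographically smaller elements of $K$;
\item evaluate a fixed bijection $\id\colon K \to [0..n{-}1]$, chosen by the construction, or its inverse.
\end{enumerate}
The answers are always correct. The construction takes $\Oh(N(1 + k/\log_\sigma N))$ expected time.
\end{theorem}

For example, the distinct $k$-mers of any DNA string can be stored in $\Oh(1)$ bits each with constant query time when $k = \Oh(\log n)$, and the expected construction time is linear. The space is optimal in the worst case whenever $k \ge 4\log_\sigma N$ (see Section~\ref{sec:conclusion}). For texts we obtain the following.

\begin{corollary}
\label{cor:text}
For a text of length $N$ over $[0..\sigma{-}1]$, where $2 \le \sigma \le N$, and any fixed $k \le \sqrt{N}$, there is an index of $\Oh(N\log\sigma)$ bits that decides in $\Oh(1 + k/\log_\sigma N)$ time whether a packed pattern of length $k$ occurs. If it does, the index also returns its number of occurrences, its suffix array interval, and its locus in the suffix tree.
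\end{corollary}

To our knowledge, all earlier solutions lose a non-constant factor in time or in space. A hash table has optimal query time, but it spends $\Theta(k\log\sigma)$ bits per $k$-mer once $k \ge 2\log_\sigma n$. Representations based on the Burrows--Wheeler transform~\cite{SBWT,BOSS} process the query one letter at a time. The closest result in terms of space is that of Belazzougui et al.~\cite{BGMP}, who use $\Oh(\sigma n + ck\log\sigma)$ bits and verify a $k$-mer by climbing a spanning forest of the graph in $\Oh(k\log\sigma)$ time; they also announce $\Oh(k)$ time. Sparse and skew hashing~\cite{Pibiri,PibiriPatro} is fast and small in practice, but it relies on statistical properties of the data and does not give these worst-case bounds. Kempa and Kociumaka~\cite{KKisa} recently obtained constant-time inverse suffix array queries in $\Oh(N\log\sigma)$ bits. Those queries start from a text position, which an explicit pattern does not supply. The usual way to obtain a position is a suffix array query, and on binary texts it takes $\Omega(\log\log N/\log\log\log N)$ time in this space~\cite{GronlundLarsen,KKlower}.

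Our solution never computes a text position. As in~\cite{BGMP}, it describes each $k$-mer by a neighbour and one letter. We cut a walk through the graph into blocks of all power-of-two lengths. For each $k$-mer we choose the length at which the substring common to its block stops being frequent. At that length the block can be both found and decoded in optimal time, given a hint of $\Oh(\log(k\log\sigma))$ bits. Treating frequent substrings separately is familiar from~\cite{Finimizers,Pibiri}; here it is done so that every letter is paid for at only one block length. For small alphabets the hints are still too long, so we make neighbouring $k$-mers share them. This step uses minimizers~\cite{Roberts,Schleimer}, with a treatment of periodicity in the spirit of synchronizing sets~\cite{KK19}. The splitting of a query into a short head and a sampled remainder also appears in~\cite{KK23}.

Section~\ref{sec:prelim} collects the standard tools and constructs the walk. Section~\ref{sec:hints} describes the structure with hints, which already proves the theorem for large alphabets. Section~\ref{sec:cores} shows how neighbouring $k$-mers agree on a common core, and Section~\ref{sec:tiles} reduces all queries to queries on the cores. Section~\ref{sec:conclusion} discusses optimality and what remains open.

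\section{Basic Data Structures}
\label{sec:prelim}

Strings are indexed from $0$, and $P[p..q]$ denotes $P[p]\cdots P[q]$. Logarithms without a base are binary. We round $\sigma$ up to a power of two, doubling $N$ if necessary, and assume that $N$ exceeds a large constant. Put
\[
W = k\log\sigma, \qquad \tau = 1 + W/\log N .
\]
Thus a $k$-mer has $W \le \sqrt{N}\log N$ bits, and the target query time is $\Oh(\tau)$. In this time one can copy or compare substrings of packed $k$-mers, and find their first mismatch. We freely use lookup tables that take $o(N)$ bits and $o(N)$ time to build.

\begin{lemma}[see \cite{Clark,Jacobson}]
\label{lem:rank-select}
A bit array of length $\Oh(N)$ can be preprocessed in $\Oh(N)$ time into $\Oh(N)$ bits so that one can count the ones in a prefix, and find the $i$th one, in $\Oh(1)$ time.
\end{lemma}

The next lemma is also known. We recall the proof because our keys may span several words.

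\begin{lemma}[see \cite{BBPV,HagerupTholey}]
\label{lem:hashing}
Let $X$ be a set of $\Oh(N)$ bit strings of length $\Oh(W)$, where $W > \log N$. The following structures can be built in $\Oh(N\tau)$ expected time and evaluated in $\Oh(\tau)$ time.
\begin{enumerate}
\item For any function from $X$ to $b$-bit values, where $1 \le b = \Oh(\log N)$, a structure of $\Oh(|X|b + \log N)$ bits that evaluates it.
\item If the strings have equal length, a structure of $\Oh(|X|\log W + \log N)$ bits that maps each string of $X$ to its lexicographic rank in $X$.
\end{enumerate}
On strings outside $X$ the structures return arbitrary values.
\end{lemma}
\begin{proof}
(1) Prepend a one to each string and reduce the resulting integer modulo a random prime of $\Theta(\log N)$ bits~\cite{KarpRabin}. This takes $\Oh(\tau)$ time per string and is injective on $X$ with constant probability, so we repeat until it is. Hagerup and Tholey~\cite{HagerupTholey} build, in linear expected time, a minimal perfect hash function on these fingerprints that takes $\Oh(|X| + \log N)$ bits and has constant evaluation time. It indexes an array of the values.

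(2) Radix sort $X$ and split it into buckets of $\lceil\log N\rceil$ consecutive strings. Let $z$ be the longest common prefix of a bucket. Unless the bucket is a singleton, it contains the last string of $X$ that begins with $z0$ and the first that begins with $z1$. Hence different buckets have different $z$. Using (1), map each string to $|z|$ and to its rank inside its bucket, and map each $z$ to the number of its bucket.
\end{proof}

Since these structures may return meaningless values, we adopt the convention that a query rejects as soon as it meets an index that is out of range.

Two cases of Theorem~\ref{thm:main} are immediate. If $W \le \log N$, apply Lemma~\ref{lem:rank-select} to the characteristic vector of $K$. If $W > \log N$ and $k \le 3$, store $K$ as a sorted list and map each element to its rank by Lemma~\ref{lem:hashing}(1), which costs $\Oh(\log\sigma)$ bits per element. From now on $W > \log N$ and $k \ge 4$.

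A \emph{right move} deletes the first letter of a string and appends a letter. A \emph{left move} deletes the last letter and prepends a letter. A move is encoded in $1 + \log\sigma$ bits. A \emph{walk} is a sequence of strings of equal length, each obtained from the previous one by a specified move.

\begin{lemma}
\label{lem:replay}
Given a packed string of length $m \le k$ and a packed sequence of at most $m/2$ moves, the resulting string can be computed in $\Oh(\tau)$ time.
\end{lemma}
\begin{proof}
Keep the string as an interval in the middle of a buffer of length $3m$. A batch of $q \le m/2$ moves shifts the interval and overwrites at most $q$ letters at each of its new ends. The shift and the written letters depend only on the batch. Use batches of at most $\max\{1, \lfloor \log N/(4\log\sigma)\rfloor\}$ moves. Such a batch is either a single move or has at most $\frac12\log N$ bits, in which case its effect is read from a table. There are $\Oh(\tau)$ batches.
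\end{proof}

\begin{lemma}
\label{lem:walk}
In $\Oh(N\tau)$ time one can construct a walk of fewer than $2N$ steps that visits all of $K$, and in which every $k$-mer is an endpoint of at most $4\sigma$ steps.
\end{lemma}
\begin{proof}
Any $k$-mer can be turned into any other by $k$ right moves. Adding at most $(c-1)k$ $k$-mers therefore makes the graph connected, with at most $N$ vertices. Take an Euler tour of a spanning tree. It uses each tree edge twice, and a $k$-mer has at most $2\sigma$ neighbours.

To find the components and the tree, radix sort the prefixes and suffixes of length $k-1$. For each $(k-1)$-mer $Z$, all $k$-mers ending with $Z$ are adjacent to all $k$-mers beginning with $Z$. It suffices to keep the edges at one representative of each of these two groups. This leaves $\Oh(N)$ edges and preserves the components.
\end{proof}

\section{Queries with Short Hints}
\label{sec:hints}

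We first solve the problem with $\Oh(\log W)$ additional bits per element. The lemma is stated for strings that may be somewhat shorter than $k$, as this is how it will be used later.

\begin{lemma}
\label{lem:hints}
Let $\max\{4, k/2\} \le m \le k$, and let $\Y$ be a set of $m$-mers that all lie on a given walk of length $\Oh(N)$. In $\Oh(N\tau)$ expected time one can build a structure of $\Oh(N\log\sigma + |\Y|\log W)$ bits that answers the queries of Theorem~\ref{thm:main} for $\Y$ in $\Oh(\tau)$ time.
\end{lemma}
\begin{proof}
Ranks are provided by Lemma~\ref{lem:hashing}(2), so the task is membership and the bijection.

Let $2^J$ be the largest power of two not exceeding $m/2$; note that $J \ge 1$. Denote the walk by $Y_0, \ldots, Y_{M-1}$, extending it arbitrarily so that $2^J$ divides $M = \Oh(N)$. For each $Y \in \Y$, \emph{flag} exactly one index $i$ with $Y_i = Y$.

A \emph{block} of level $j \in [0..J]$ is an interval $I = [a..a{+}2^j{-}1]$ such that $2^j$ divides $a$ and $I$ contains a flagged index. If $j < J$, its \emph{parent} is the block of level $j+1$ containing it. Define
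\[
\stem(I) = Y_a[d..m{-}1{-}d], \quad\text{where } d = 2^j - 1 .
\]
Since $d$ moves delete at most $d$ letters from either end, $\stem(I)$ is a substring of $Y_i$ for every $i \in I$. The stem is non-empty and its length determines $j$.

A block is \emph{heavy} if its level is $J$ or at least $W$ blocks have its stem. Otherwise it is \emph{light}. The stems of the blocks of level $0$ are the elements of $\Y$, each taken once, so these blocks are light. A light block is \emph{terminal} if all its proper ancestors are heavy. The terminal blocks are disjoint and cover all flagged indexes.

\emph{Entries.} We create an \emph{entry} for every distinct string $H$ that is the stem of the parent of a terminal block. The entry holds $H$ explicitly and $\Oh(1)$ further words, which is $\Oh(W)$ bits in total. Heavy blocks of level $j < J$ have at most $M/(2^jW)$ distinct stems, and there are at most $M/2^J = \Oh(N/k)$ blocks of level $J$. Hence the entries take
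\[
\Oh\bigl((N/W + N/k)\,W\bigr) = \Oh(N\log\sigma)
\]
bits. Within the same bound, Lemma~\ref{lem:hashing}(1) maps each $H$ to the number of its entry.

\emph{Records.} Consider a terminal block $I = [a..a{+}2^j{-}1]$ whose parent has stem $H$, stored in entry $e$. Write $Y_a = xHy$, so that $|xy| = 2^{j+2} - 2$. The \emph{record} of $I$ consists of $|x|$, the string $xy$, and the $2^j - 1$ moves inside $I$. It takes $\Oh(2^j\log\sigma)$ bits. As the terminal blocks are disjoint, all records together take $\Oh(N\log\sigma)$ bits.

Let $r$ be the number of blocks to the left of $I$ that have the same stem as $I$. We have $r < W$ because $I$ is light. The \emph{name} of $I$ is the triple $(e, \stem(I), r)$, with each field padded to a fixed length. Since $e$ determines $j$, the padding is unambiguous, and different terminal blocks have different names. We store the records in the order of their names and apply Lemma~\ref{lem:hashing}(2) to the names. There are at most $|\Y|$ of them, so this costs $\Oh(|\Y|\log W + \log N)$ bits. A bit array $F$ holds the $2^j$ flag bits of each terminal block, in the same order.

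The records of one entry are consecutive and have equal size. The entry stores the range of their numbers, the address of the first one, and the position of its flag bits in $F$.

\emph{Hints.} Let $Y = Y_i$, where $i$ is flagged and lies in the terminal block $I$ considered above. The \emph{hint} of $Y$ consists of $j$, $r$, $i - a$, and the positions of an occurrence of $\stem(I)$ and of $H$ in $Y$. It has $\Oh(\log W)$ bits, and we store it by Lemma~\ref{lem:hashing}(1).

\emph{Membership.} Given an $m$-mer $Y$, retrieve its hint and extract from $Y$ the two substrings it indicates. Map the alleged $H$ to an entry $e$, form the name, and map the name to a record number. Reject unless this record belongs to $e$ and the offset $i-a$ lies inside its block. Rebuild the first string of the block from the record and the stem \emph{stored in the entry}, and apply the first $i-a$ moves by Lemma~\ref{lem:replay}. Accept iff the corresponding bit of $F$ is set and the result equals $Y$.

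This takes $\Oh(\tau)$ time. If $Y \in \Y$, every retrieved value is correct and $Y$ is accepted. Conversely, whatever values are retrieved, a record decoded with the stem of its own entry yields a true string of the walk. An accepted $Y$ therefore equals a flagged string and belongs to $\Y$.

\emph{The bijection.} Let $\id(Y)$ be the number of ones in $F$ before the flag bit of $Y$. To invert it, find that bit by Lemma~\ref{lem:rank-select}. A second bit array marks where the bits of each entry begin in $F$, and it gives the entry. A division then gives the record and the offset, and we decode as above.

There are $\Oh(N)$ blocks in total, so their stems can be listed and radix sorted in $\Oh(N\tau)$ time. The rest of the construction consists of scans and $\Oh(1)$ applications of Lemma~\ref{lem:hashing}.
\end{proof}

Put
\[
s = \left\lfloor \frac{\log W}{20\log\sigma} \right\rfloor .
\]
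If $s \le 1$, then $\log W = \Oh(\log\sigma)$, and Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:walk} and~\ref{lem:hints} with $\Y = K$. In the remaining case $s \ge 2$, and
\begin{equation}
\label{eq:s}
\sigma^s \le W^{1/20}, \qquad \log W \le 40\,s\log\sigma, \qquad k \ge 6s .
\end{equation}
By the second inequality we can afford hints for $\Oh(N/s)$ strings.

\section{Reduction to Few Cores}
\label{sec:cores}

We are going to trim $s-1$ letters in total from the two ends of every $k$-mer so that neighbours on the walk usually leave the same string. The amount trimmed from the left must be computed from the $k$-mer alone, since there is no room to store it.

The $i$th \emph{window} of a string $P$ is $w_i = P[i..i{+}3s{-}1]$. It is \emph{periodic} if it has a period at most $s$, and \emph{aperiodic} otherwise. Two equal windows at distance between $1$ and $s$ are periodic.

\begin{lemma}
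\label{lem:periods}
If $w_i$ and $w_{i'}$ are periodic and $0 < i' - i \le s$, then they have the same smallest period, and it is a period of $P[i..i'{+}3s{-}1]$.
\end{lemma}
\begin{proof}
Let $p$ and $p'$ be the smallest periods. The overlap of the windows has length at least $2s \ge p + p'$, so it has period $g = \gcd(p,p')$ by the theorem of Fine and Wilf~\cite{FineWilf}. The overlap contains a full period of each window, hence $g$ is a period of both. Thus $p = g = p'$, and the period extends to the union.
\end{proof}

A \emph{stretch} is a maximal interval of indexes of periodic windows. By Lemma~\ref{lem:periods}, all windows of a stretch have the same smallest period, and indexes in different stretches differ by more than~$s$.

Fix a linear order $\pi$ on the strings of length $3s$ and two numbers $\lambda, \mu \in [0..s{-}1]$. The \emph{anchor} $\phi(P)$ of a $k$-mer $P$ is defined by inspecting the windows $w_\lambda, \ldots, w_{\lambda+s-1}$.
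\begin{itemize}
\item If they are all aperiodic, then they are distinct, and $\phi(P)$ is the index of the least one under~$\pi$.
\item Otherwise, the periodic ones belong to a single stretch, and $\phi(P)$ is the first index after this stretch. If the stretch includes the last window of $P$, there is no anchor, and $P$ is called \emph{exceptional}.
\end{itemize}
For a non-exceptional $P$, put $h(P) = (\phi(P) + \mu) \bmod s$ and write
\[
P = \alpha Y \beta, \qquad |\alpha| = h(P), \qquad |Y| = m = k - s + 1 .
\]
We call $\alpha$, $Y$, and $\beta$ the \emph{head}, \emph{core}, and \emph{tail} of $P$.

The anchor is computed in $\Oh(\tau)$ time as follows. The first $5s$ letters of $P$ contain the windows $w_0, \ldots, w_{2s}$. A table indexed by these letters returns $\phi(P)$ if $\phi(P) \le 2s$. Otherwise the stretch in the definition includes $2s$, and the table returns its smallest period $p$. We then find the first $z \ge 5s$ with $P[z] \ne P[z{-}p]$. By Lemma~\ref{lem:periods}, $\phi(P) = z - 3s + 1$, and $P$ is exceptional iff there is no such $z$. In particular, an exceptional $k$-mer is determined by its first $5s$ letters, so there are at most $\sigma^{5s}$ of them.

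Each step of the walk is either a right move from some $P$ to some $Q$ or the reverse of such a move. Call the step \emph{good} if $P$ and $Q$ are not exceptional and $h(Q) = h(P) - 1$. Call it \emph{bad} otherwise. The two ends of a good step have the same core.

\begin{lemma}
\label{lem:bad-steps}
In $\Oh(N\tau)$ expected time one can find $\pi$, $\lambda$, $\mu$ for which the walk of Lemma~\ref{lem:walk} has $\Oh(N/s)$ bad steps.
\end{lemma}
\begin{proof}
For any choice of the parameters, at most $4\sigma^{5s+1}$ steps have an exceptional end, and this is $\Oh(N/s)$ by~\eqref{eq:s}. Choose $\pi$, $\lambda$, $\mu$ uniformly and independently, and fix a step with ends $P$ and $Q$ as above. Let $Z$ be the string of length $k+1$ with prefix $P$ and suffix $Q$, and index the windows by their positions in $Z$. The rule inspects the indexes $[\lambda..\lambda{+}s{-}1]$ for $P$ and $[\lambda{+}1..\lambda{+}s]$ for $Q$. We bound the probability that both anchors exist but are different positions of $Z$. There are three cases.

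(1) Some window with index in $[\lambda{+}1..\lambda{+}s{-}1]$ is periodic. Then both anchors, if they exist, are the first index after its stretch.

(2) All windows with indexes in $[\lambda..\lambda{+}s]$ are aperiodic. These $s+1$ windows are distinct, and the anchors differ only if the least of them is the first or the last. For a given $\lambda$ this has probability $2/(s+1)$.

(3) Neither of the above holds. Then a stretch ends at $\lambda$ or a stretch begins at $\lambda + s$. Different stretches are more than $s$ apart, so each of these events occurs for at most one value of $\lambda$. This case has probability at most $2/s$.

If the anchors are the same position of $Z$, then $\phi(Q) = \phi(P) - 1$, and the step is good unless $h(P) = 0$. The latter has probability $1/s$ over $\mu$. Altogether, the step is bad with two non-exceptional ends with probability at most $5/s$. By Markov's inequality, with probability at least $1/2$ there are at most $20N/s$ such steps. We count them in $\Oh(N\tau)$ time and repeat until the bound holds.
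\end{proof}

\section{Reduction to Counting in Tiles}
\label{sec:tiles}

Exceptional $k$-mers are handled by a table indexed by the first $5s$ letters, which stores the answers to all queries. The exceptional elements of $K$ receive the largest values of $\id$ and are also listed explicitly. This takes $\Oh(\sigma^{5s}W) = o(N)$ bits. Below we consider only non-exceptional $k$-mers.

Flag one occurrence on the walk of each non-exceptional element of $K$. Cut the walk at all bad steps, and split each piece into as few parts of at most $s$ $k$-mers as possible. The parts that contain a flag are called \emph{tiles}. By Lemma~\ref{lem:bad-steps} there are $\Oh(N/s)$ tiles, and all $k$-mers of a tile have the same core.

Let $\Y$ be the set of cores of the tiles. The prefixes of length $m$ of the $k$-mers on the walk form a walk of $m$-mers. Each core is fewer than $s$ right moves away from one of these prefixes, so a detour of fewer than $2s$ steps visits it. Hence $\Y$ lies on a walk of length $\Oh(N)$, and we can apply Lemma~\ref{lem:hints} to it. By~\eqref{eq:s}, the resulting structure takes $\Oh(N\log\sigma + (N/s)\log W) = \Oh(N\log\sigma)$ bits.

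A tile is encoded without its core. We store its length, its moves, its flags, and the head and tail of its first $k$-mer (as $|\alpha|$ and $\alpha\beta$). With padding, every tile takes the same number $b \le 6s\log\sigma \le 0.3\log N$ of bits. A good right move deletes the first letter of the head and appends a letter to the tail, and a good left move does the opposite. So the encoding determines the head and tail of every $k$-mer of the tile.

We store the encodings in an array $A$, sorted lexicographically by core. It takes $\Oh(N\log\sigma)$ bits. A bit array marks the first tile of each core, so the rank of a core in $\Y$ gives the range of its tiles in $A$.

\subparagraph{Membership.}
There are $s\sigma^{s-1} \le W^{1/10}$ pairs $(\alpha,\beta)$ with $|\alpha\beta| = s-1$. Every tile contains a flag and no $k$-mer is flagged twice. Hence one core has at most $W^{1/10}$ tiles, and they occupy $\Oh(W)$ bits.

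We build a table indexed by a pair $(\alpha,\beta)$ and a sequence of encoded tiles of at most $\frac12\log N$ bits. It reports
\begin{itemize}
\item whether, and where, the sequence has a flagged $k$-mer with head $\alpha$ and tail $\beta$;
\item the number of its flagged $k$-mers with head $\alpha$;
\item the number of those among them whose tail is smaller than $\beta$.
\end{itemize}
The table takes $\sqrt{N}\,W^{1/10}\log^{\Oh(1)}N = o(N)$ bits. With it, any $\Oh(W)$ consecutive bits of $A$ can be \emph{scanned} for this information in $\Oh(\tau)$ time.

Given $P = \alpha Y\beta$, we first test by Lemma~\ref{lem:hints} whether $Y \in \Y$. If not, then $P \notin K$. Otherwise we obtain the rank of $Y$ and scan its tiles. We have $P \in K$ iff they contain a flagged $k$-mer with head $\alpha$ and tail $\beta$.

\subparagraph{Ranks among equal heads.}
For $P = \alpha Y\beta \in K$, let $\rho(P)$ be the number of non-exceptional elements of $K$ that have head $\alpha$ and are smaller than $P$. Elements with the same head are ordered by core and then by tail. Let $C_\alpha(i)$ be the number of flagged $k$-mers with head $\alpha$ in the first $i$ tiles of $A$. If exactly $i$ tiles precede those of $Y$, then $\rho(P)$ is $C_\alpha(i)$ plus the number of flagged $k$-mers in the tiles of $Y$ with head $\alpha$ and tail smaller than $\beta$. The second term is found by a scan.

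For the first term, put $q = \lceil W/b\rceil$. For each $\alpha$, store $C_\alpha(i)$ in $\Oh(\log N)$ bits at every multiple $i$ of $qW$. At every multiple of $q$, store the difference from the last such value, which takes $\Oh(\log W)$ bits. Any $C_\alpha(i)$ is then the sum of two stored numbers and the result of scanning fewer than $q$ tiles. There are at most $W^{1/10}$ heads and $\log N < W$, so the counters take
\[
W^{1/10}\cdot\Oh\!\left(\frac{N\log\sigma}{W}\log W + \Bigl(1 + \frac{N\log\sigma}{W^2}\Bigr)\log N\right) = \Oh(N\log\sigma)
\]
bits. Thus $\rho(P)$ is available in $\Oh(\tau)$ time.

\subparagraph{Lexicographic ranks.}
It remains to convert $\rho(P)$ into $\rk(P)$. Put $\ell = \max\{5s, \phi(P) + 3s\}$ and define the \emph{type} of $P$ as the triple $(P[0..5s{-}1],\, \phi(P),\, P[\ell{-}1])$.

\begin{lemma}
\label{lem:types}
The difference $\rk(P) - \rho(P)$ is the same for all $P \in K$ of one type.
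\end{lemma}
\begin{proof}
The type determines the prefix $P[0..\ell{-}1]$. This is clear if $\ell = 5s$. Otherwise $\phi(P) > 2s$, and the windows $w_{2s}, \ldots, w_{\phi(P)-1}$ belong to one stretch. Then $P[2s..\ell{-}2]$ is the periodic extension of $w_{2s}$, which lies in the first $5s$ letters, and the remaining letter $P[\ell{-}1]$ is part of the type.

Conversely, this prefix contains every window used in defining $\phi(P)$. So every $k$-mer with this prefix is non-exceptional and has the same anchor, head, and type as $P$. The elements of $K$ of one type are therefore consecutive in lexicographic order and have a common head. Passing from one of them to the next increases both $\rk$ and $\rho$ by one.
\end{proof}

We store the differences in a table indexed by types. It takes $\Oh(k\sigma^{5s+1}\log N)$ bits, which is $o(N)$ because $k \le \sqrt{N}$ and $\sigma^{5s+1} \le W^{0.3}$. This gives $\rk(P)$ in $\Oh(\tau)$ time.

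\subparagraph{The bijection.}
We keep a second copy of $A$ in which the cores are ordered by the bijection of Lemma~\ref{lem:hints}, again with the first tile of each core marked. A bit array holds the flags of this copy, $s$ bits per tile. Let $\id(P)$ be the number of ones in it before the flag of $P$, which a scan locates. Conversely, Lemma~\ref{lem:rank-select} turns a value of $\id$ into a tile, a position in that tile, and the number of its core. Lemma~\ref{lem:hints} recovers the core from this number, and a table lookup on the tile gives the head and the tail.

\medskip

All the structures above occupy $\Oh(N\log\sigma)$ bits, and each query makes $\Oh(1)$ steps of cost $\Oh(\tau)$. Apart from Lemmas~\ref{lem:walk}, \ref{lem:hints}, and~\ref{lem:bad-steps}, the construction consists of radix sorting $K$ and the cores, $\Oh(1)$ passes over the walk and the sorted lists, and filling the tables. It takes $\Oh(N\tau)$ expected time. This proves Theorem~\ref{thm:main}.

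\begin{proof}[Proof of Corollary~\ref{cor:text}]
The $k$-mers of the text form a connected graph with $n + k \le N + 1$, so Theorem~\ref{thm:main} applies. Two bit arrays mark the first and the last position of the suffix array interval of each $k$-mer. By Lemma~\ref{lem:rank-select}, $\rk(P)$ yields the interval of $P$, whose length is the number of occurrences. The locus is the lowest common ancestor of the leaves at the two ends of the interval. It is found in constant time in the $\Oh(N)$-bit representation of the shape of the suffix tree~\cite{Sadakane}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The space bound of Theorem~\ref{thm:main} is optimal for all $n \ge c \ge 1$ when $N = n + ck$ and $k \ge 4\log_\sigma N$. To see this, take $c$ random strings of fixed lengths, each at least $k$, with total length $N - c$. The probability that some $(k-1)$-mer occurs twice is at most $N^2\sigma^{1-k} \le 1/N$. If none does, the strings have $n$ distinct $k$-mers forming $c$ components, and these $k$-mers determine the strings up to order. Since $c \le N/4$ and $\log c! \le \frac14 N\log\sigma$, there are $2^{\Omega(N\log\sigma)}$ such sets.

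The bijection $\id$ cannot in general be the lexicographic rank. The reason is the following variant of a reduction in~\cite{KKlower}. In the \emph{prefix select} problem we are given binary strings $X_0, \ldots, X_{2^d-1}$ of length $d$, and a query asks for the $r$th smallest $i$ such that a given string $Z$ is a prefix of $X_i$. With $N = \Theta(d2^d)$, deterministic structures of $\Oh(N)$ bits need $\Omega(\log\log N/\log\log\log N)$ time for it~\cite{GronlundLarsen,KKlower}. Write $\overline{X}$ for the reversal of $X$ and $\langle i\rangle$ for the $d$-bit code of $i$. Let $K$ consist of the $(2d+1)$-mers of the strings $\overline{X_i}\,\#\,\langle i\rangle\,\$^d$. Its elements that begin with $\overline{Z}\#$ are consecutive and sorted by $i$, and the first ranks of all these ranges fit in $\Oh(N)$ bits. Recovering a $k$-mer from its lexicographic rank would thus answer prefix select.

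Our results concern one pattern length. An index of $\Oh(N\log\sigma)$ bits with optimal time for all lengths at once does not follow from them, because the level of the terminal block depends on the length. The index also does not report where a pattern occurs. We have not tried to optimize the constants, and the reduction of Sections~\ref{sec:cores} and~\ref{sec:tiles} is only of asymptotic interest. It is natural to ask how small the leading constant in the space can be at constant query time, and whether the same bounds can be kept under insertions and deletions of $k$-mers.

\end{document}
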